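\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Sewing on hyper-cubes]{A short proof of the sewing lemma on hyper-cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Harang's sewing lemma on $[0,1]^k$. A germ is read as
a multilinear map on formal sums of intervals, and then the only estimate
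needed is Young's estimate for partitions of one interval. Under bounds on the
mixed $\delta$ operators, this proves the lemma for all exponents. The
formulation of 2018 bounds $\delta$ in only one direction at a time, and is not
true for all exponents. We prove it when
$\sum_i(1-\alpha_i)/(\beta_i-\alpha_i)<1$ and show that it fails otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Path-wise integrals against irregular signals are built by adding up local
approximations. The sewing lemma of Gubinelli \cite{Gub} and of Feyel and de La
Pradelle \cite{FP}, which grew out of the work of Young \cite{Young}, says when
this succeeds. If
\[
|\varXi(s,t)-\varXi(s,z)-\varXi(z,t)|\lesssim|t-s|^{\beta},\qquad s<z<t,
\]
for some $\beta>1$, then the Riemann sums of $\varXi$ converge, and their limit
differs from $\varXi(s,t)$ by $O(|t-s|^\beta)$.

For fields, intervals are replaced by boxes $R\subset[0,1]^k$, and each
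direction $i$ has an operator $\delta^{(i)}$ that measures the failure of
additivity. Young integrals in two parameters were constructed by Towghi
\cite{Tow} and by Quer-Sardanyons and Tindel \cite{QT}. Chouk and Gubinelli
\cite{CG} proved a sewing lemma for $k=2$, and Harang \cite{H18,H21} took up
general $k$. To state his result, write $h_1,\dots,h_k$ for the side lengths of
$R$, and put
\[
q_\gamma(R)=\prod_{i=1}^k h_i^{\gamma_i},\qquad
p_\gamma(R)=\sum_{i=1}^k h_i^{\gamma_i}.
\]
Let $\alpha\in(0,1)^k$ and $\beta\in(1,\infty)^k$. Lemma 14 of the preprint
\cite{H18} assumes $|\varXi|\lesssim q_\alpha$ and
\begin{equation}\label{eq:one}
|\delta^{(i)}\varXi|\lesssim q_\alpha\,h_i^{\beta_i-\alpha_i},
\qquad i=1,\dots,k.
\end{equation}
It asserts that there is a unique integral $\I\varXi$, continuous in $\varXi$,
such that
\begin{equation}\label{eq:goal}
|\I\varXi-\varXi|\lesssim q_\alpha\,p_{\beta-\alpha}.
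\end{equation}
The integral is to be the limit of Riemann sums over grids.

This assertion needs a correction. We show that it holds if and only if
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{i=1}^k\frac{1-\alpha_i}{\beta_i-\alpha_i}<1,
\end{equation}
a condition that is automatic only for $k=1$ (Theorem \ref{thm:one} and
Proposition \ref{prop:sharp}). Later work also bounds the mixed operators
$\delta^\theta=\prod_{i\in\theta}\delta^{(i)}$; see \cite{BHK}, and \cite{HT}
for $k=2$. The hypothesis then takes the form
\begin{equation}\label{eq:mixed}
|\delta^{\theta}\varXi|\lesssim q_\alpha\prod_{i\in\theta}h_i^{\beta_i-\alpha_i},
\qquad\emptyset\neq\theta\subset\{1,\dots,k\}.
\end{equation}
Our counterexample does not affect this form of the lemma, and we prove it for
all $k$, $\alpha$ and $\beta$ (Theorem \ref{thm:sewing} and Corollary
\ref{cor:partial}).

The idea is to estimate the partitions themselves, before any function is
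summed over them. Regard a partition $P_i$ of the side $I_i$ as the formal sum
of its intervals. Young's argument says that $P_i-I_i$ is bounded and Cauchy in
a suitable sense. A Riemann sum over a grid is a multilinear function of
$P_1,\dots,P_k$, and the hypothesis on $\varXi$ says that it is continuous.
Hence the Riemann sums converge.

The shortest earlier route that we know is that of \cite{CG}, recalled in
\cite{HT}. It takes the one-parameter sewing lemma as given, and composes the
sewing maps of the two directions on a double complex of H\"older increments.
The argument of \cite{H18} uses a decomposition of $\delta^\theta$, an
induction on $k$ with a parity distinction, and then a comparison of
$k$-dimensional grids. Stochastic versions are proved in \cite{BHK} and, through
a reconstruction theorem, in \cite{BK}. Our proof consists of Lemma
\ref{lem:young} and the proof of Theorem \ref{thm:sewing}. It needs no
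one-parameter sewing lemma, no induction on $k$, no auxiliary function spaces
and no iterated limits, and it is about as long as the usual proof for $k=1$.

Several ingredients are borrowed. The deletion of points in Lemma
\ref{lem:young} is Young's; see also \cite[Lemma 4.2]{FH}. The tensor product
point of view is that of \cite{CG}, and products of one-directional errors
already occur in \cite{H18}. Measuring a formal sum by its cheapest
decomposition imitates Whitney's flat norm \cite{Whi}, and a duality of that
kind is applied to Young integration in \cite{Bou}. Our contribution is to
prove the Cauchy property at the level of formal sums on one interval, which
leaves only multilinearity to be used in dimension $k$, and to find the exact
range \eqref{eq:kappa}.

The remaining sections are as follows.
\begin{itemize}
\item Section 2 introduces formal sums of intervals and proves Young's estimate
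for them.
\item Section 3 proves both forms of the sewing lemma and deduces Young
integration for fields.
\item Section 4 shows that condition \eqref{eq:kappa} cannot be weakened.
\end{itemize}

\section{Notation and framework}

An \emph{interval} is a closed subinterval of $[0,1]$ of positive length. A
\emph{box} is a product $R=I_1\times\dots\times I_k=[\x,\y]$ of intervals
$I_i=[x_i,y_i]$ of lengths $h_i$. A \emph{germ} is a real function $\varXi$ on
boxes. We omit degenerate boxes, on which all our germs and integrals are
understood to vanish.

\begin{defn}
A \emph{chain} is an element of the real vector space that has the intervals as
a basis. A partition $P$ of an interval is identified with the chain
$\sum_{J\in P}J$, and $|P|$ is its mesh. A \emph{defect} is a chain
\[
d=\pm\big([s,t]-[s,z]-[z,t]\big),\qquad s<z<t,
\]
and its length is $|d|=t-s$. If $c$ is a finite sum of defects and $b>1$, the
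\emph{cost} of $c$ is
\[
\|c\|_b=\inf\Big\{\sum_m|d_m|^b:\ c=\sum_m d_m
\text{ with finitely many defects }d_m\Big\}.
\]
\end{defn}

Clearly $\|-c\|_b=\|c\|_b$ and $\|c+c'\|_b\le\|c\|_b+\|c'\|_b$.

\begin{lem}\label{lem:young}
Let $b>1$ and $K_b=\sum_{n\ge1}(2/n)^b$. If $P$ and $P'$ are partitions of an
interval $I$, then $P-I$ and $P-P'$ are sums of defects, and
\[
\|P-I\|_b\le K_b|I|^b,\qquad
\|P-P'\|_b\le K_b\big(|P|^{b-1}+|P'|^{b-1}\big).
\]
\end{lem}

\begin{proof}
Suppose that $P$ has points $t_0<\dots<t_{n+1}$ with $n\ge1$. Since
$\sum_{j=1}^n(t_{j+1}-t_{j-1})\le2|I|$, deleting a suitable interior point
changes $P$ by a defect of length at most $2|I|/n$. Repeating this until only
$I$ is left gives the first bound.

Let $Q$ be a common refinement of $P$ and $P'$. The first bound, applied in
each $J\in P$, gives $\|Q-P\|_b\le K_b\sum_{J\in P}|J|^b\le K_b|P|^{b-1}$. Add
the same estimate for $P'$.
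\end{proof}

A germ is a function of $k$ intervals, so it extends uniquely to a multilinear
function $\varXi(c_1,\dots,c_k)$ of $k$ chains. If $P_i$ is a partition of
$I_i$ for each $i$, then $\varXi(P_1,\dots,P_k)$ is the Riemann sum of $\varXi$
over the grid $P_1\times\dots\times P_k$. For $\theta\subset\{1,\dots,k\}$ we
write $\varXi_R(c_\theta)$ for the value of $\varXi$ whose $i$th argument is
$c_i$ if $i\in\theta$ and $I_i$ if $i\notin\theta$. In particular
$\varXi_R(c_\emptyset)=\varXi(R)$.

\begin{defn}
For $\z$ in the interior of $R$, put
\[
\delta^\theta_\z\varXi(R)=\varXi_R(d_\theta),\qquad
d_i=[x_i,y_i]-[x_i,z_i]-[z_i,y_i],
\]
and $\delta^{(i)}=\delta^{\{i\}}$. A germ $A$ is \emph{additive in direction
$i$} if $\delta^{(i)}A=0$, and \emph{additive} if this holds for every $i$. For
$\alpha\in(0,1)^k$ and $\beta\in(1,\infty)^k$, put
\[
\|\varXi\|_\alpha=\sup_R\frac{|\varXi(R)|}{q_\alpha(R)},\qquad
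\|\delta\varXi\|_{\alpha,\beta}=\sum_{i=1}^k\sup_{R,\z}
\frac{|\delta^{(i)}_\z\varXi(R)|}{q_\alpha(R)\,h_i^{\beta_i-\alpha_i}}.
\]
The space $\C_2^{\alpha,\beta}$ consists of the germs with finite norm
$\|\varXi\|_\alpha+\|\delta\varXi\|_{\alpha,\beta}$.
\end{defn}

These are the operators and the space of \cite{H18}. There the integral is
viewed as a field, whereas we view it as an additive germ. The next remark
translates between the two.

\begin{rem}\label{rem:fields}
For a field $Z:[0,1]^k\to\mathbb R$, let $\square Z(R)$ be its rectangular
increment, obtained by taking the difference between $y_i$ and $x_i$ in every
variable. This is an additive germ. Conversely, an additive germ $A$ equals
$\square Z$ for exactly one field $Z$ that vanishes on the faces $\{x_i=0\}$,
namely $Z(\x)=A([\mathbf 0,\x])$. Indeed, if we read $[0,0]$ as the zero chain,
then
\[
\square Z(R)=A\big([0,y_1]-[0,x_1],\dots,[0,y_k]-[0,x_k]\big)=A(R),
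\]
because $A$ vanishes when any argument is a defect.

The $\C^\alpha$ norm of $Z$ in \cite{H18} is $\|\square Z\|_\alpha$ plus the sum
over $i$ of the $\alpha_i$-H\"older constants of $Z$ in the $i$th variable. An
increment of $Z$ across an interval $J$ in that variable is either zero or the
value of $A$ on a box with $i$th side $J$. Hence
$\|Z\|_{\C^\alpha}\le(k+1)\|A\|_\alpha$.
\end{rem}

\section{Sewing lemma and Young integration for fields}

We let the exponents depend on $\theta$. This does not lengthen the proof, and
it lets one statement serve for both \eqref{eq:one} and \eqref{eq:mixed}.

\begin{thm}[Sewing lemma, mixed bounds]\label{thm:sewing}
Let $\varXi$ be a germ. Suppose that for each nonempty
$\theta\subset\{1,\dots,k\}$ there are $M_\theta\ge0$ and
$\gamma^\theta\in[0,\infty)^k$, with $\gamma_i^\theta>1$ for $i\in\theta$, such
that
\begin{equation}\label{eq:hyp}
|\delta_\z^\theta\varXi(R)|\le M_\theta\,q_{\gamma^\theta}(R)
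\qquad\text{for all }R\text{ and }\z.
\end{equation}
Then for every box $R$ the Riemann sums $\varXi(P_1,\dots,P_k)$ converge as
$\max_i|P_i|\to0$. The limit $\I\varXi(R)$ is an additive germ, and with
$C_\theta=\prod_{i\in\theta}K_{\gamma_i^\theta}$ we have
\begin{equation}\label{eq:sewing}
|\I\varXi(R)-\varXi(R)|\le
\sum_{\theta\neq\emptyset}C_\theta M_\theta\,q_{\gamma^\theta}(R).
\end{equation}
\end{thm}

\begin{proof}
Write $P_i=I_i+r_i$. By multilinearity,
\begin{equation}\label{eq:expand}
\varXi(P_1,\dots,P_k)=\varXi(R)+\sum_{\theta\neq\emptyset}\varXi_R(r_\theta).
\end{equation}
Fix $\theta\ne\emptyset$ and put $\gamma=\gamma^\theta$. If
$c_i=\sum_m d_{i,m}$ is a sum of defects for each $i\in\theta$, then
multilinearity and \eqref{eq:hyp} bound $|\varXi_R(c_\theta)|$ by
$M_\theta\prod_{i\in\theta}\big(\sum_m|d_{i,m}|^{\gamma_i}\big)
\prod_{i\notin\theta}h_i^{\gamma_i}$. Taking infima, we get
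\begin{equation}\label{eq:bounded}
|\varXi_R(c_\theta)|\le M_\theta\prod_{i\in\theta}\|c_i\|_{\gamma_i}
\prod_{i\notin\theta}h_i^{\gamma_i}.
\end{equation}
By Lemma \ref{lem:young}, this has two consequences. First,
\begin{equation}\label{eq:term}
|\varXi_R(r_\theta)|\le C_\theta M_\theta\,q_\gamma(R).
\end{equation}
Second, take $c_j=P_j-P_j'$ for one $j\in\theta$, and $c_i=r_i$ for the others.
Then we see that replacing $P_j$ by another partition $P_j'$ changes
$\varXi_R(r_\theta)$ by at most
\[
C_\theta M_\theta\big(|P_j|^{\gamma_j-1}+|P_j'|^{\gamma_j-1}\big),
\]
whatever the other partitions are. Replacing the partitions one at a time shows
that $\varXi_R(r_\theta)$ is Cauchy as the meshes tend to zero.

Thus every term of \eqref{eq:expand} converges, and \eqref{eq:term} gives
\eqref{eq:sewing}. To see that $\delta^{(i)}_\z\I\varXi(R)=0$, take the limit
along partitions $P_i$ that have $z_i$ as a point.
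\end{proof}

Hypothesis \eqref{eq:mixed} is the case where $\gamma_i^\theta=\beta_i$ for
$i\in\theta$ and $\gamma_i^\theta=\alpha_i$ otherwise. Then
$q_{\gamma^\theta}\le q_\alpha p_{\beta-\alpha}$, so \eqref{eq:sewing} gives
\eqref{eq:goal}. It also gives
$\|\I\varXi\|_\alpha\le\|\varXi\|_\alpha+\sum_\theta C_\theta M_\theta$, which
is the continuity of the linear map $\I$. Uniqueness under mixed bounds is
formulated, as in \cite{BHK}, for the family of partial integrals.

\begin{cor}\label{cor:partial}
Under the hypothesis of Theorem \ref{thm:sewing}, the limits
$A^\theta(R)=\lim\varXi_R(P_\theta)$ exist. They form the only family of germs
such that $A^\emptyset=\varXi$ and, for each $\theta\ne\emptyset$, the germ
$A^\theta$ is additive in the directions $i\in\theta$ and satisfies
\begin{equation}\label{eq:partial}
\Big|\sum_{\eta\subset\theta}(-1)^{|\theta\setminus\eta|}A^\eta\Big|
\lesssim q_{\gamma^\theta}.
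\end{equation}
The implied constant can be taken to be $C_\theta M_\theta$.
\end{cor}

\begin{proof}
We have $\varXi_R(P_\theta)=\sum_{\eta\subset\theta}\varXi_R(r_\eta)$, so the
limits exist, and they are additive as before. Expanding $r_i=P_i-I_i$ shows
that the sum in \eqref{eq:partial} is $\lim\varXi_R(r_\theta)$, which is bounded
by \eqref{eq:term}.

If a second family differed from this one, take a minimal $\theta$ at which it
does. The difference $D$ at $\theta$ is additive in the directions of $\theta$,
and $|D|\lesssim q_{\gamma^\theta}$ by \eqref{eq:partial}. Hence
$|D(R)|=|D_R(P_\theta)|\lesssim\prod_{i\in\theta}|P_i|^{\gamma_i^\theta-1}\to0$,
a contradiction.
\end{proof}

We turn to the statement of \cite[Lemma 14]{H18}. It follows from Theorem
\ref{thm:sewing} because a weighted geometric mean of positive numbers lies
between their minimum and their sum.

\begin{thm}[Sewing lemma, one-directional bounds]\label{thm:one}
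Let $\alpha\in(0,1)^k$ and $\beta\in(1,\infty)^k$ satisfy $\kappa<1$. For
$\varXi\in\C_2^{\alpha,\beta}$ the Riemann sums converge to an additive germ
$\I\varXi$, and
\begin{equation}\label{eq:main}
|\I\varXi(R)-\varXi(R)|\le C\,\|\delta\varXi\|_{\alpha,\beta}\,
q_\alpha(R)\,p_{\beta-\alpha}(R),
\end{equation}
where $C$ depends only on $\alpha$, $\beta$ and $k$. No other additive germ $A$
satisfies $|A-\varXi|\lesssim q_\alpha p_{\beta-\alpha}$. The map
$\I:\C_2^{\alpha,\beta}\to\C^\alpha$ is linear and continuous.
\end{thm}

\begin{proof}
Put $\kappa_i=(1-\alpha_i)/(\beta_i-\alpha_i)$. For $\theta\neq\emptyset$ put
$\kappa_\theta=\sum_{i\in\theta}\kappa_i<1$, and form the weighted geometric
mean
\[
G_\theta=\prod_{i\in\theta}
\big(h_i^{\beta_i-\alpha_i}\big)^{\kappa_i/\kappa_\theta}.
\]
For any $i\in\theta$, expanding the defects in the other arguments writes
$\delta^\theta_\z\varXi(R)$ as a sum of at most $3^{k-1}$ terms
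$\pm\delta^{(i)}\varXi(R')$ with $R'\subset R$. Therefore
\[
|\delta^\theta\varXi|\le3^{k-1}\|\delta\varXi\|_{\alpha,\beta}\,q_\alpha
\min_{i\in\theta}h_i^{\beta_i-\alpha_i}
\le3^{k-1}\|\delta\varXi\|_{\alpha,\beta}\,q_\alpha G_\theta.
\]
For $i\in\theta$, the exponent of $h_i$ in $q_\alpha G_\theta$ is
$\alpha_i+(1-\alpha_i)/\kappa_\theta>1$. So Theorem \ref{thm:sewing} applies,
and \eqref{eq:main} follows from $G_\theta\le p_{\beta-\alpha}$. The map $\I$ is
linear, and
$\|\I\varXi\|_\alpha\le\|\varXi\|_\alpha+kC\|\delta\varXi\|_{\alpha,\beta}$. It
is thus continuous by Remark \ref{rem:fields}.

For uniqueness, let $n\geq1$ and cut each $I_i$ into
$n_i=\lceil n^{1/(\beta_i-\alpha_i)}\rceil$ equal parts. The cells $Q$ of this
grid satisfy
\begin{equation}\label{eq:grid}
\sum_Q q_\alpha(Q)\,p_{\beta-\alpha}(Q)\le
\Big(\prod_i n_i^{1-\alpha_i}\Big)\sum_i n_i^{-(\beta_i-\alpha_i)}
\le k\,2^k\,n^{\kappa-1}.
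\end{equation}
The right side tends to zero. Hence an additive germ that is
$O(q_\alpha p_{\beta-\alpha})$ vanishes, and we apply this to $A-\I\varXi$.
\end{proof}

These proofs hold unchanged for germs with values in a Banach space.

We now deduce Young integration. For a field $Y$, let $\square^\theta_{\x,\z}Y$
be its increment from $x_i$ to $z_i$ in each variable $i\in\theta$, with the
other variables held at $x_i$.

\begin{cor}\label{cor:young}
Let $\alpha,\mu\in(0,1)^k$ with $\alpha_i+\mu_i>1$ for all $i$, and let $X,Y$ be
fields with $\|\square X\|_\alpha<\infty$. Suppose that one of the following
holds for the bound
$|\square^\theta_{\x,\z}Y|\le L\prod_{i\in\theta}|z_i-x_i|^{\mu_i}$:
\begin{enumerate}
\item[(a)] it is valid for every nonempty $\theta$;
\item[(b)] it is valid for singletons $\theta$, and
$\sum_i(1-\alpha_i)/\mu_i<1$.
\end{enumerate}
Then the Riemann sums of $\varXi([\x,\y])=Y(\x)\,\square X([\x,\y])$ converge to
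an additive germ $\int_R Y\,dX$, and
\[
\Big|\int_R Y\,dX-Y(\x)\,\square X(R)\Big|\le
C_{\alpha,\mu,k}\,L\,\|\square X\|_\alpha\,q_\alpha(R)\,p_\mu(R).
\]
\end{cor}

\begin{proof}
Let $R'$ be obtained from $R$ by replacing $I_i$ with $[z_i,y_i]$ for
$i\in\theta$. Then
\[
\delta^\theta_\z\varXi(R)=(-1)^{|\theta|}\,
\big(\square^\theta_{\x,\z}Y\big)\,\square X(R').
\]
Indeed, this is immediate for $k=1$, and hence holds when $X$ and $Y$ are
products of functions of one variable. The general case follows by bilinearity,
since such products span the functions on the finite grid
$\prod_i\{x_i,z_i,y_i\}$.

Put $\beta=\alpha+\mu$. The identity gives \eqref{eq:mixed} in case (a) and
\eqref{eq:one} in case (b), with constant $L\|\square X\|_\alpha$. Also
$\|\varXi\|_\alpha<\infty$, as $Y$ is bounded. Apply Theorem \ref{thm:sewing} in
case (a) and Theorem \ref{thm:one} in case (b).
\end{proof}

\begin{rem}
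Theorem 16 of \cite{H18} states this inequality with only the one-directional
H\"older constants of $Y$, and without the restriction in (b). Its proof uses
the sewing lemma in the range where that lemma fails. We do not claim that
version, and we do not treat the differential equations built on it.
\end{rem}

\section{Sharpness of the condition on the exponents}

In one parameter, the germ $h\log(1/h)$ is the standard obstruction to sewing at
exponent $1$; see \cite{BZ} for that critical case. A variant of it shows that
Theorem \ref{thm:one} covers all exponents for which its statement is true.

\begin{prop}\label{prop:sharp}
Let $\alpha\in(0,1)^k$ and $\beta\in(1,\infty)^k$ satisfy $\kappa\ge1$.
\begin{enumerate}
\item[(i)] There is $\varXi\in\C_2^{\alpha,\beta}$ whose Riemann sums tend to
$+\infty$ on every box.
\item[(ii)] If $\kappa=1$, then for this $\varXi$ no additive germ $A$ satisfies
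$|A-\varXi|\lesssim q_\alpha p_{\beta-\alpha}$.
\item[(iii)] If there is a continuous map
$\I:\C_2^{\alpha,\beta}\to\C^\alpha$ that satisfies \eqref{eq:main} for some
$C$, then there is more than one such map.
\end{enumerate}
\end{prop}

\begin{proof}
Put $v(R)=\prod_ih_i$ and $\rho(R)=\max_ih_i^{\beta_i-\alpha_i}\le1$. With
$\kappa_i$ as above we have $h_i^{1-\alpha_i}\le\rho^{\kappa_i}$, so
\begin{equation}\label{eq:volume}
v\le q_\alpha\,\rho^\kappa\le q_\alpha\,\rho.
\end{equation}

(i) Take $\varXi=v\log(1/\rho)$. By \eqref{eq:volume}, $0\le\varXi\le q_\alpha$.
Cut $R$ in direction $i$ into boxes $R_1,R_2$ of volumes $t_1v(R)$ and
$t_2v(R)$, where $t_1+t_2=1$. Then
\[
\delta^{(i)}\varXi(R)=v(R)\sum_{j=1}^2t_j\log\frac{\rho(R_j)}{\rho(R)}.
\]
If $h_i^{\beta_i-\alpha_i}<\rho(R)$, both ratios equal $1$ and this vanishes.
Otherwise $\rho(R)=h_i^{\beta_i-\alpha_i}$, and the $j$th ratio lies between
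$t_j^{\beta_i-\alpha_i}$ and $1$. Since $\sum_jt_j\log(1/t_j)\le\log2<1$,
inequality \eqref{eq:volume} gives
\[
|\delta^{(i)}\varXi(R)|\le(\beta_i-\alpha_i)\,v(R)
\le(\beta_i-\alpha_i)\,q_\alpha(R)\,h_i^{\beta_i-\alpha_i}.
\]
Thus $\varXi\in\C_2^{\alpha,\beta}$. A Riemann sum over $R$ is at least
$v(R)\min_Q\log(1/\rho(Q))$, where $Q$ runs over the cells. This tends to
infinity as the mesh tends to zero.

(ii) If $A$ existed, then by \eqref{eq:grid} the Riemann sums over the grids
used there would stay within a bounded distance of $A(R)$. This contradicts (i).

(iii) The germ $v$ is additive, and $v\le q_\alpha p_{\beta-\alpha}$ by
\eqref{eq:volume}. Let $\z$ be the centre of the cube and put
$\ell(\varXi)=\delta^{(1)}_\z\varXi([0,1]^k)$. This functional satisfies
$|\ell(\varXi)|\le\|\delta\varXi\|_{\alpha,\beta}$, and it is nonzero at
$q_\beta\in\C_2^{\alpha,\beta}$. So $\varXi\mapsto\I\varXi+\ell(\varXi)\,v$ is a
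second continuous map, and it satisfies \eqref{eq:main} with constant $C+1$.
\end{proof}

\begin{example}
Let $k=2$, $\alpha=(\frac12,\frac12)$ and $\beta=(\frac32,\frac32)$, so that
$\kappa=1$. The germ above is $-h_1h_2\log\max(h_1,h_2)$, and its Riemann sum
over the uniform $n\times n$ grid of the unit square is $\log n$.
\end{example}

\begin{rem}
The gap in \cite{H18} can be seen in the case $k=2$ of the proof of Lemma 14.
There the sum $\sum_{i,j=1}^r(i^{-\beta_1}+j^{-\beta_2})$ is bounded
independently of $r$, but it grows linearly in $r$. A mixed bound replaces the
summand by the product $i^{-\beta_1}j^{-\beta_2}$, which is summable. This is
the product structure used in \eqref{eq:bounded}.
\end{rem}

\end{document}
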